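\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\rmo}{\mathrm{o}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\inc}{\mathrm{in}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{remark}[prop]{Remark}
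\newtheorem{hyp}{Hypothesis}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\bfseries Resonant front selection and the failure of marginal stability\\[2pt] close to the onset of instability}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the marginal stability conjecture fails on an open set of reaction-diffusion systems, and we prove the selection law that replaces it there. The invasion speed is set by a quadratic resonance in the leading edge, as predicted by Faye, Holzer, and Scheel. For general systems without a comparison principle, we give spectral conditions under which a front with the resonant speed attracts open classes of steep initial data. This front is faster than the linear spreading speed, it is strictly rather than marginally stable, and its logarithmic delay has the universal coefficient $1/2$ in place of Bramson's $3/2$. Under conditions on the unstable state alone, we also show that no bounded solution whose steep initial data have a generic edge can spread more slowly. Resonant fronts are selected arbitrarily close to a transcritical bifurcation in the presence of a suitable weakly damped Hopf or Turing mode.
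\end{abstract}

\section{Introduction}

A localized disturbance of an unstable state typically spreads behind a pair of invasion fronts. Such fronts exist for a continuum of speeds, and the basic problem is to decide which one emerges from \emph{steep} initial data, meaning data that vanish for large $x$.

For scalar equations this can be decided with the comparison principle \cite{Bramson}. For general systems, the standard answer is the \emph{marginal stability conjecture} \cite{DeeLanger,vS,AHS}: the selected front is one that is marginally stable in its own frame. It is then either \emph{pulled} or \emph{pushed}. A pulled front travels with the linear spreading speed, up to a delay $\frac{3}{2\eta_*}\log t$, where $\eta_*$ is its decay rate. A pushed front is faster, has a neutral eigenvalue, and has no such delay. Selection of pulled fronts was proved for general parabolic equations and systems in \cite{CAMS,AverySystems}, and selection of pushed pattern-forming fronts in \cite{ACR}. Avery \cite{Avery} verified the hypotheses of \cite{AverySystems} near transcritical, saddle-node, and supercritical pitchfork bifurcations, in line with the expectation that small-amplitude fronts are pulled.

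These results use a single exponential weight to stabilize all modes in the leading edge. We study a regime in which no such weight exists, for systems
\begin{equation}\label{e:RD}
u_t=Du_{xx}+f(u),\qquad u(t,x)\in\R^n,\quad x\in\R .
\end{equation}
Here the eigenvalues of $D$ have positive real part, $f$ is smooth, and $f(0)=0$. The following theorem summarizes our results.

\begin{theorem}\label{t:main}
There is a nonempty open set of three-component systems \eqref{e:RD}, each of which has a front $q$ with speed $c_*$ strictly larger than the linear spreading speed, and with the following properties.
\begin{enumerate}
\item The front is selected. It attracts an open set of initial data which includes steep data, and its position is
\[
c_*t-\frac{1}{2\eta_*}\log t+x_\infty+\rmo(1),
\]
where $\eta_*$ is the decay rate of the resonant mode in its tail.
\item The front is not marginally stable. Solutions of the linearization about $q$ with compactly supported data decay exponentially in time, uniformly in space.
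\item No solution whose steep initial data satisfy an explicit generic condition at the edge of their support spreads more slowly than $c_*$.
\end{enumerate}
Fronts with properties 1 and 2 also occur arbitrarily close to a transcritical bifurcation, under the conditions of Theorem \ref{t:onset}.
\end{theorem}

The open set contains, after a modification of $f$ for large $|u|$, the system
\begin{equation}\label{e:example}
v_t=v_{xx}+v-v^2+|z|^2,\qquad z_t=26z_{xx}-(1-20i)z,\qquad (v,z)\in\R\times\C .
\end{equation}
Its linear spreading speed is $2$ and the mode $z$ is damped, but the selected front is located at $\frac52t-\log t+x_\infty$. Theorem \ref{t:main} follows from two results on general systems, Theorems \ref{t:selection} and \ref{t:lower}.

The mechanism is as follows. An exponentially small oscillatory wave packet runs ahead of the front. Its square excites a second wave, which travels back toward the front and dictates its tail. This mechanism and the formula for the speed are due to Faye, Holzer, and Scheel \cite{FHS}, who built on Holzer's work on anomalous spreading \cite{Holzer}. They proved the speed in a simple example, showed that slower fronts are unstable, and supported the general criterion numerically. Related effects in bounded domains are studied in \cite{ADSS}, and \cite{FHSS} proves stability of a critical front in a model that has no stabilizing weight but is not resonant. To our knowledge, convergence to resonant fronts, their logarithmic delay, and the lower bound for general systems are new. As in \cite{CAMS,AverySystems}, our convergence result is local, whereas the lower bound needs no smallness. We do not treat resonances of higher order or modulated fronts.

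Section \ref{s:hyp} states the hypotheses and the two general theorems. Section \ref{s:linear} contains the linear estimates, and Sections \ref{s:selection} and \ref{s:lower} prove the two theorems. We verify the hypotheses near onset in Section \ref{s:onset}, and near \eqref{e:example} in Section \ref{s:open}.

\section{Front selection through resonance}\label{s:hyp}

Write $f(u)=Bu+N(u)$ with $N(u)=Q(u,u)+\rmO(|u|^3)$, where $Q$ is symmetric and extended complex-bilinearly. In a frame moving with speed $c$, the dispersion relation of the unstable state is
\[
d_c(\lambda,\nu)=\det(L(\nu)-\lambda),\qquad L(\nu)=D\nu^2+c\nu+B .
\]
For large $|\lambda|$ in a sector slightly wider than the right half-plane, its $2n$ roots $\nu$ are $\pm\sqrt{\lambda/d_j}\,(1+\rmo(1))$, where the $d_j$ are the eigenvalues of $D$. We say that the roots \emph{split} if, for $\Re\lambda\ge0$, they form two disjoint sets $\Sigma_\out(\lambda)$ and $\Sigma_\inc(\lambda)$ that depend continuously on $\lambda$, and that lie in $\Re\nu<0$ and $\Re\nu>0$ respectively for large $|\lambda|$. This is the usual absence of pinched double roots \cite{Briggs,HS}. The \emph{outgoing} roots $\Sigma_\out$ describe the response to the right of a source, and the \emph{incoming} roots $\Sigma_\inc$ the response to its left.

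\begin{hyp}[Resonant spreading speed]\label{h:res}
There are $c_*>0$ and $\eta>0$ such that the roots split at $c=c_*$, and the following hold for $\Re\lambda\ge0$.
\begin{enumerate}[i)]
\item (Steepest incoming root) $\Re\nu\ge-2\eta$ on $\Sigma_\inc(\lambda)$, with equality exactly at $(\lambda_0,\nu_0)=(0,-2\eta)$.
\item (Flattest outgoing roots) $\Re\nu\le-\eta$ on $\Sigma_\out(\lambda)$, with equality exactly at a point $(\lambda_1,\nu_1)$ and its conjugate, where $\lambda_1\in i\R\setminus\{0\}$.
\item (Nondegeneracy) For $j=0,1$, $\lambda_j$ is an algebraically simple eigenvalue of $L(\nu_j)$. It continues to the eigenvalue $\lambda_j-s_j\tilde\nu+\kappa_j\tilde\nu^2+\rmO(\tilde\nu^3)$ of $L(\nu_j+\tilde\nu)$, with $s_0<0<s_1$ and $\Re\kappa_j>0$.
\item (Coupling) Write the eigenprojections as $P_j=e_j\ell_j^T$, with $e_0$ real and $|e_1|=1$. Then $\beta:=\ell_0^TQ(e_1,\bar e_1)\ne0$. We choose the sign of $e_0$ so that $\beta>0$.
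\end{enumerate}
\end{hyp}

Thus $(\lambda_1,\nu_1)+(\bar\lambda_1,\bar\nu_1)=(\lambda_0,\nu_0)$, which is a quadratic resonance in the sense of \cite{FHS}. It imposes one real equation, which determines $c_*$: the steepest incoming decay rate is twice the flattest outgoing one.

\begin{remark}
Following the two roots as $\Re\lambda\to\infty$, we see that every vertical line in the $\nu$-plane carries a root with $\Re\lambda>0$. So the essential spectrum is strictly unstable in every scalar exponential weight, and the results of \cite{CAMS,AverySystems} do not apply.
\end{remark}

Let $E(\lambda)$ be the $n$-dimensional space of solutions of $L(\partial_\xi)v=\lambda v$ belonging to the roots in $\Sigma_\out(\lambda)$. We call a function \emph{outgoing at $\lambda$} if, as $\xi\to\infty$, it differs from an element of $E(\lambda)$ by $\rmO(e^{-a\xi})$ for some $a>2\eta$. We need a front whose only incoming component is the resonant one.

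\begin{hyp}[Existence of a resonant front]\label{h:front}
There is a solution $q(x-c_*t)$ of \eqref{e:RD} such that $q(\xi)\to u_-\in\R^n$ as $\xi\to-\infty$, and $q(\xi)-e_0e^{-2\eta\xi}$ is outgoing at $\lambda=0$.
\end{hyp}

The next two hypotheses concern the linearization $\A=L(\partial_\xi)+V$, where $V=N'(q)$.

\begin{hyp}[Stability on the left]\label{h:left}
For all $k\in\R$, the eigenvalues of $f'(u_-)-k^2D$ have negative real part.
\end{hyp}

\begin{hyp}[No unstable point spectrum]\label{h:point}
For $\Re\lambda\ge0$, no nonzero bounded solution of $\A v=\lambda v$ is outgoing at $\lambda$.
\end{hyp}

The translation mode $q'$ is not outgoing, so Hypothesis \ref{h:point} can include $\lambda=0$. Let $X_\rho$ be the space with norm $\|g\|_\rho=\|(1+e^{\rho\xi})g\|_{L^\infty}$, and let $X^2_\rho$ consist of the functions with two derivatives in $X_\rho$.

\begin{theorem}\label{t:selection}
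Assume Hypotheses \ref{h:res} through \ref{h:point}. There are $a>2\eta$, $b\in(0,\eta)$, and an open set $\mathcal U\subset X_a$ such that the following hold.
\begin{enumerate}
\item For $u_0\in\mathcal U$ the solution of \eqref{e:RD} is global, and there is $x_\infty\in\R$ with
\[
\lim_{t\to\infty}\Big\|u\Big(t,\,\cdot+c_*t-\frac1{4\eta}\log t+x_\infty\Big)-q\Big\|_b=0 .
\]
\item $\mathcal U$ contains data that vanish for large $x$.
\item $\|e^{t\A}g\|_b\le Ce^{-\delta t}\|g\|_a$ for some $C,\delta>0$.
\end{enumerate}
\end{theorem}

In Theorem \ref{t:main}, $\eta_*=2\eta$. The lower bound makes no assumption on fronts. It must exclude some data, since $z\equiv0$ is invariant in \eqref{e:example}. To detect the resonant mode in the initial data, we ask that it is never hidden under the square of a flatter mode. Set
\[
\eta_\out(\sigma)=\min\{-\Re\nu:\ \nu\in\Sigma_\out(\lambda),\ \Re\lambda\ge\sigma\}.
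\]
This function is continuous, and $\eta_\out(\sigma)>\eta$ for $\sigma>0$.

\begin{hyp}[Visibility]\label{h:vis}
The root $\nu_1$ continues as a simple root $\nu(\sigma)$ along a continuous path $\lambda(\sigma)$, $\sigma\ge0$, with $\lambda(0)=\lambda_1$, $\Re\lambda(\sigma)=\sigma$, and $\Im\lambda(\sigma)$ bounded. Moreover, $-\Re\nu(\sigma)\le2\vartheta\,\eta_\out(\sigma/2)$ for a constant $\vartheta<1$.
\end{hyp}

\begin{theorem}\label{t:lower}
Assume Hypotheses \ref{h:res} and \ref{h:vis}. There is $\ell_\infty\in\C^n\setminus\{0\}$ with the following property. Let $u$ be a bounded solution of \eqref{e:RD} for $t\geq0$ whose data vanish for $x>0$ and satisfy $u_0(x)=|x|^k(p+\rmo(1))$ as $x\to0^-$, where $k\ge0$ and $\ell_\infty^Tp\ne0$. Then
\[
\limsup_{t\to\infty}\ \sup_{x\ge ct}|u(t,x)|>0\qquad\text{for every }c<c_* .
\]
\end{theorem}

This covers arbitrarily small, compactly supported data, whatever the dynamics in the wake.

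\section{Linear estimates}\label{s:linear}

We pass to the frame with speed $c_*$, in which \eqref{e:RD} reads $\PP u=N(u)$ with $\PP=\partial_t-L(\partial_x)$. Let $G(t,x)$ be the fundamental solution of $\PP$, and let $*$ denote convolution in space and time, with kernels extended by zero to $t<0$. Fix a smooth cutoff $\chi$ that vanishes on $(-\infty,0]$ and equals $1$ on $[1,\infty)$, and put $\zeta(t)=\chi(t-1)$. We estimate $G$ by the pointwise method of \cite{ZH}.

For $x>0$, the Laplace transform $G_\lambda(x)$ is the sum of the residues of $e^{\nu x}(\lambda-L(\nu))^{-1}$ over $\Sigma_\out(\lambda)$. For $x<0$, it is minus the sum over $\Sigma_\inc(\lambda)$. Since the roots split, $G_\lambda(x)$ is analytic on and to the right of $\mathcal C=\{\Re\lambda=-\delta(1+|\Im\lambda|)\}$ for small $\delta$. By scaling, it is $\rmO(|\lambda|^{-1/2}e^{-|\lambda|^{1/2}|x|/C})$ there for large $|\lambda|$. The root continuing $\nu_j$ contributes $e^{\nu_j(\lambda)x}m_j(\lambda)$, where
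\begin{equation}\label{e:nuj}
\nu_j(\lambda_j+\tilde\lambda)=\nu_j-\frac{\tilde\lambda}{s_j}+\frac{\kappa_j\tilde\lambda^2}{s_j^3}+\rmO(\tilde\lambda^3),\qquad m_j(\lambda_j)=\frac{P_j}{|s_j|}.
\end{equation}
For small $r$, let $\mathcal C_j$ be the part of $\mathcal C$ with $|\Im(\lambda-\lambda_j)|\le r$. For $m$ analytic near $\lambda_j$, set
\[
I_j[m](t,x)=\frac1{2\pi i}\int_{\mathcal C_j}e^{\lambda t+\nu_j(\lambda)x}m(\lambda)\,d\lambda .
\]

We say that a kernel $K$ has \emph{type $(\rho_+,\rho_-)$} if $|K(t,x)|\le Ct^{-1/2}e^{-\delta' t}e^{-\rho_\pm x}$ for $\pm x>0$, with some $\delta'>0$. Direct integration gives the following mapping property.
\begin{equation}\label{e:type}
\parbox{0.85\textwidth}{If $F$ is supported in $x\ge0$ and is $\rmO(e^{-\rho x})$ with $\rho>\rho_-$, then $K*F=\rmO(e^{-\rho'x})$ on $x\ge-2$ for every $\rho'<\min(\rho,\rho_+)$, uniformly in time.}
\end{equation}

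Given $r$, choose $\eps<\eta/2$ and then $\delta$ small. Apart from the critical roots near $\lambda_0,\lambda_1,\bar\lambda_1$, Hypothesis \ref{h:res} gives $\Re\nu\le-\eta-2\eps$ for outgoing roots and $\Re\nu\ge-2\eta+2\eps$ for incoming roots, both on $i\R$ and on $\mathcal C$. Inverting the Laplace transform along $\mathcal C$ yields
\begin{equation}\label{e:G1}
G=1_{x>0}\,2\Re I_1[m_1]+1_{x<0}\,I_0[m_0]+\tilde R,\qquad\tilde R\text{ of type }(\eta+\eps,2\eta-\eps).
\end{equation}

\begin{lemma}\label{l:packet}
Let $\delta\ll r^2$, and let $m$ vanish to order $k\geq0$ at $\lambda_j$. For $t\ge0$ and $x/s_j\ge0$,
\[
|I_j[m]|\le C(1+t)^{-k/2}e^{x\Re\nu_j}\Gamma_j(t,x),\qquad
\Gamma_j=\frac1{\sqrt{1+t}}\exp\Big(-\frac{(x-s_jt)^2}{M(1+t+|x-s_jt|)}\Big),
\]
with a constant $M$. If $x=s_jt+z\sqrt t$ and $t\to\infty$, then locally uniformly in $z$,
\[
\sqrt t\,e^{-\lambda_jt-\nu_jx}I_j[m]\to|s_j|\,m(\lambda_j)H_j(z),\qquad H_j(z)=(4\pi\kappa_j)^{-1/2}e^{-z^2/4\kappa_j}.
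\]
\end{lemma}
\begin{proof}
Put $\varsigma=x/s_j$ and $\lambda=\lambda_j+\rho+i\omega$. By \eqref{e:nuj},
\[
\Re\big[\lambda t+(\nu_j(\lambda)-\nu_j)x\big]\le\rho(t-\varsigma)+\varsigma(C\rho^2-\omega^2/C).
\]
Deform $\mathcal C_j$ into the vertical segment $\rho=\delta(\varsigma-t)/(\varsigma+t)$ and two horizontal segments at $\omega=\pm r$. On the horizontal segments, the exponent is at most $-(t+\varsigma)/M$. This follows from $\delta\ll r^2$ if $t\le3\varsigma$, and from $\rho\le-\delta/2$ otherwise. On the vertical segment, it is at most $-\frac\delta2(t-\varsigma)^2/(t+\varsigma)-\varsigma\omega^2/C$. Integrating against $|m|\le C(|\rho|+|\omega|)^k$ gives the bound. The limit follows by substituting $\omega=\omega'/\sqrt t$ and using dominated convergence.
\end{proof}

Since $\lambda_1\ne0$, we may define
\[
K_1=\zeta(t)1_{x>0}\,2\Re I_1[\lambda^{-2}m_1],\qquad K_0=\zeta(t)1_{x<0}\,I_0[m_0].
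\]
After decreasing $\eps$ below $1/M$, the terms supported in $t\le2$ can be absorbed in the remainder, and
\begin{equation}\label{e:G2}
G=\partial_t^2K_1+K_0+R,\qquad|\partial_t^kK_1|\le C_ke^{-\eta x}\Gamma_1,\qquad|\partial_t^kK_0|\le C_kt^{-k/2}e^{-2\eta x}\Gamma_0 .
\end{equation}
Here $R$ has type $(\eta+\eps,2\eta-\eps)$, $\partial_t^kK_1$ has type $(\rho_+,0)$ for every $\rho_+<\eta$, and $K_0$ has type $(2\eta,\rho_-)$ for every $\rho_->2\eta$. In particular, $G$ decays exponentially on $x\ge-\gamma t$ for some $\gamma>0$. Hence \emph{$c_*$ exceeds the linear spreading speed}.

We fix the rates
\[
b=\eta-\eps/8,\qquad b'=\eta+\eps/2,\qquad a=2\eta+\eps/8,\qquad a'=2\eta+\eps/4,
\]
so that $a<a'<\min(b+b',3b)$. The functions $q$ and $V$ and their derivatives lie in $X_{b'}$. All roots with $\Re\nu<-2\eta$ are outgoing. By variation of constants, the remainders in Hypotheses \ref{h:front} and \ref{h:point} may therefore be taken to be $\rmO(e^{-a'\xi})$, together with their derivatives.

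The next lemma uses a far-field/core decomposition, as in \cite{PoganScheel,Avery}.

\begin{lemma}\label{l:semigroup}
Under Hypotheses \ref{h:res} through \ref{h:point}, there are $C,\delta>0$ such that
\[
\|e^{t\A}g\|_b+\|\partial_\xi e^{t\A}g\|_b\le Ct^{-1/2}e^{-\delta t}\|g\|_a .
\]
\end{lemma}
\begin{proof}
Fix $\lambda_*$ with $\Re\lambda_*\ge0$, and choose $a_*\in(2\eta,a]$ so that no root has real part $-a_*$. Let $E'(\lambda)\subset E(\lambda)$ belong to the outgoing roots with $\Re\nu>-a_*$. This space has a basis that is analytic near $\lambda_*$. By Palmer's theorem \cite{Palmer}, a linear ODE with hyperbolic limits is Fredholm, with index equal to the difference of the two Morse indices. So $\lambda-\A:X^2_{a_*}\to X_{a_*}$ has index $-\dim E'$. Since $b+b'>a$, the operator
\begin{equation}\label{e:iso}
\lambda-\A:\ X^2_{a_*}\oplus\chi E'(\lambda)\to X_{a_*}
\end{equation}
is well defined and has index $0$. It is invertible near $\lambda_*$ by Hypothesis \ref{h:point}.

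For $\Re\lambda\ge0$, the inverse gives the unique bounded outgoing solution, so these local inverses agree. For large $|\lambda|$ in a sector we have $E'=\{0\}$, and the inverse is the usual resolvent on $X_a$, whose derivative is $\rmO(|\lambda|^{-1/2})$. The resolvent therefore extends analytically, as a map $X_a\to X_b^2$, up to a contour $\mathcal C$. Integration along $\mathcal C$ proves the lemma.
\end{proof}

\section{Selection of resonant fronts}\label{s:selection}

We now prove Theorem \ref{t:selection}. Part 3 follows from Lemma \ref{l:semigroup}. That lemma loses localization, from $a$ to $b$, and a quadratic nonlinearity just fails to restore it. We therefore isolate the square of the outgoing wave and compute its effect.

For $t\ge1$ put
\[
X(t)=-\frac1{4\eta}\log t,\qquad\xi=x-X(t),\qquad\Psi(t,x)=\big(\sqrt t+|x-s_1t|\big)^{-1},\qquad\zeta_T(t)=\zeta(t/T).
\]
In this section $q$, $V$, $\chi$, and the weight in $\|\cdot\|_\rho$ are evaluated at $\xi$, while $\partial_t$ is taken at fixed $x$. Sources vanish for $t\le1$ and have two weak time derivatives. Define
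\[
|g|_\rho(t)=\max_{k\le2}t^{2k/5}\|\partial_t^kg(t)\|_\rho,\qquad\|g\|_{\X_\rho}=\sup_t|g|_\rho(t),\qquad\E m(t)=\sup_{s\le t}e^{-\delta_1(t-s)}m(s),
\]
with $\delta_1>0$ small. Let $|g|^+_\rho$ be $|g|_\rho$ restricted to $\xi\ge-2$. Then $|gh|_{\rho+\rho'}\le C|g|_\rho|h|_{\rho'}$. Powers of $t/s\le1+t-s$ are absorbed by the exponential decay of the kernels. So for $F$ supported in $\xi\ge0$, and with the rates as in \eqref{e:type},
\begin{equation}\label{e:short}
|K*F|^+_{\rho'}\le C\,\E|F|_\rho .
\end{equation}
For $j=1,2$, let $\W_j$ be the space of functions supported in $\xi\ge0$ with norm
\[
\|g\|_{\W_j}=\max_{k\le2}\,\sup_{t,x}\,(e^{\eta x}/\Psi)^j|\partial_t^kg| .
\]
On $\xi\ge0$ we have $e^{-\eta x}=t^{1/4}e^{-\eta\xi}$ and $\Psi\le C(1+\xi)/t$. Therefore
\begin{equation}\label{e:embed}
\|w(t)\|_b\le Ct^{-3/4}\|w\|_{\W_1},\qquad|F|_{2\eta-\eps/2}(t)\le Ct^{-7/10}\|F\|_{\W_2}.
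\end{equation}

\begin{lemma}\label{l:drift}
Let $T$ be large, and let $(\PP-V)v=g$ with $v=g=0$ for $t\le T$. Then $|v|_b+|v_x|_b\le C\E|g|_a$, with $C$ independent of $T$. The same estimate holds without time derivatives.
\end{lemma}
\begin{proof}
Fix $t$ and freeze the potential at time $t$. This adds the source $(V(s)-V(t))v(s)$ at times $s\le t$. Put $\Delta=X(s)-X(t)\le(t-s)/(4\eta T)$. Since $q'\in X_{b'}$, the new source has norm at most $C\Delta e^{C\Delta}\|v(s)\|_b$ in the space $X_a$ centered at $X(t)$. For $n=\|v\|_b+\|v_x\|_b$, Lemma \ref{l:semigroup} gives
\[
n(t)\le C\int_T^t(t-s)^{-1/2}e^{-\delta(t-s)/2}\big(T^{-1}n(s)+\|g(s)\|_a\big)\,ds .
\]
For large $T$, this implies $n\le C\E\|g\|_a$. Now apply this estimate to $v_t$ and $v_{tt}$, using $\|\partial_t^kV\|_{b'}\le Ct^{-k}$.
\end{proof}

We next estimate the outgoing wave $\OO F=K_1*\partial_t^2F$. Its amplitude is
\[
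A(F)=\lambda_1^{-2}\iint e^{-\lambda_1s-\nu_1y}\,\ell_1^T\partial_s^2F(s,y)\,dy\,ds .
\]

\begin{lemma}\label{l:out}
Let $F$ be supported in $\xi\ge0$, $t\ge T\ge1$. Then $\|\OO F\|_{\W_1}+|A(F)|\le CT^{-1/20}\|F\|_{\X_{b'}}$. Moreover, $w=\OO F$ and $A=A(F)$ satisfy
\begin{equation}\label{e:profile}
\sqrt t\,e^{\eta x}w(t,x)=2\Re\big[Ae^{\lambda_1t+(\nu_1+\eta)x}H_1(z)e_1\big]+\rmo(1),\qquad x=s_1t+z\sqrt t,
\end{equation}
as $t\to\infty$, locally uniformly in $z$.
\end{lemma}
\begin{proof}
Since $X$ decreases, $w$ is supported in $\xi\geq0$. Let $\|F\|_{\X_{b'}}=1$, and write $y=X(s)+\xi'$. Then
\[
e^{\eta y}|\partial_s^2F(s,y)|\le s^{-1/4-4/5}e^{-\eps\xi'/2}=s^{-21/20}e^{-\eps\xi'/2},
\]
which bounds $A$. Put $\tau=t-s\ge1$ and $p=x-y-s_1\tau$. We have
\[
\Gamma_1(\tau,x-y)\le C\tau^{-1/2}e^{-|p|/(C\sqrt\tau)},\qquad\Psi(t,x)^{-1}\le C\big(\sqrt\tau+|p|+s(1+\xi')\big).
\]
We put $\partial_t^k$ on the kernel and use \eqref{e:G2} to obtain
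\[
\frac{e^{\eta x}}{\Psi}|\partial_t^kw|\le C\int_0^\infty\!\!\int_T^{t-1}\big(s^{-21/20}+s^{-1/20}(1+\xi')\Gamma_1\big)e^{-\eps\xi'/2}\,ds\,d\xi' .
\]
At fixed $\xi'$ we have $\partial_sp=s_1-X'(s)\ge s_1$. If $\tau_0$ minimizes $|p|$, it follows that $|p|/\sqrt\tau\ge s_1|\sqrt\tau-\sqrt{\tau_0}|$. Hence $\int\Gamma_1\,ds\le C$, and the bound follows. The same estimate shows that large $s$ or $\xi'$ contribute little in $\W_1$. On the remaining compact set, Lemma \ref{l:packet} gives \eqref{e:profile}.
\end{proof}

The square of this wave produces an incoming wave of size $t^{-1/2}e^{-2\eta x}=e^{-2\eta\xi}$. This is the origin of the logarithmic delay.

\begin{lemma}\label{l:in}
We have $|K_0*F|^+_{b'}\le C\|F\|_{\W_2}$. If $w\in\W_1$ satisfies \eqref{e:profile}, then as $t\to\infty$,
\[
\big|K_0*(\zeta_TQ(w,w))-k_*|A|^2e_0e^{-2\eta\xi}\big|^+_{b'}\to0,\qquad k_*=\frac{\beta}{\sqrt{2\pi|s_0|(s_1-s_0)\Re\kappa_1}}>0 .
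\]
\end{lemma}
\begin{proof}
By \eqref{e:G2}, $|\partial_t^k(K_0*F)|\le Ct^{1/2}e^{-2\eta\xi}J_k\|F\|_{\W_2}$, where
\[
J_k=\int_1^{t-1}\!\!\int_\R(t-s)^{-k/2}\Gamma_0(t-s,x-y)\Psi(s,y)^2\,dy\,ds .
\]
We claim that $J_k\le C(1+|\xi|)^5t^{-(1+k)/2}$ for $k\le2$ and $\xi\ge-2$. Since $J_k\le Ct$, we may assume that $t$ is large and $\xi\le\sqrt t$. Substitute
\[
y-s_1s=z\sqrt t,\qquad x-y-s_0(t-s)=z'\sqrt t,\qquad dy\,ds=\frac{t\,dz\,dz'}{s_1-s_0}.
\]
Then $(z+z')\sqrt t=x+(s_1-s_0)(\theta t-s)$, where $\theta=|s_0|/(s_1-s_0)\in(0,1)$. Let $\gamma>0$ be small. The region $|z'|\ge\gamma\sqrt t$ contributes an exponentially small amount. In the region $|z|\ge\gamma\sqrt t$ we have $\Psi^2\le Ct^{-2}$, so it contributes at most $Ct^{-1-k/2}\log t$. In the remaining region, $s$ and $t-s$ are comparable to $t$, and the integrand is at most $Ct^{-(3+k)/2}e^{-z'^2/C}(1+|z|)^{-2}$. This proves the claim. Since $k/2>2k/5$ for $k\geq1$, it also shows that the time derivatives do not contribute to the limit.

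It remains to find the limit for $k=0$ and bounded $\xi$, by dominated convergence in the last region. Insert \eqref{e:profile} and Lemma \ref{l:packet}. The terms containing $Q(e_1,e_1)$ or its conjugate oscillate in $(z,z')$ with frequency of order $\sqrt t$, and vanish in the limit by the Riemann--Lebesgue lemma. What remains is $e^{-2\eta\xi}$ times
\[
\frac{2\beta|A|^2e_0}{(s_1-s_0)\,\theta\sqrt{1-\theta}}\iint H_0\Big(\frac{z'}{\sqrt{1-\theta}}\Big)\Big|H_1\Big(\frac z{\sqrt\theta}\Big)\Big|^2dz\,dz'=k_*|A|^2e_0 ,
\]
where we used $\int|H_1|^2=(8\pi\Re\kappa_1)^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:selection}]
\emph{Step 1: The ansatz.} As in \cite{EvS,CAMS}, we glue the front to a solution in the leading edge. Let $q_\out\in E(0)$ be the outgoing part of the tail of $q$, and set
\[
q_\infty=e_0e^{-2\eta\xi}+\chi(\xi-1)q_\out(\xi),\qquad F_q=-L(\partial_\xi)q_\infty .
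\]
Then $q-\chi q_\infty\in X_{a'}$, and $F_q$ is supported in $1\le\xi\le2$. Let $G_0=\int_0^\infty G\,dt$ be the Laplace transform at $\lambda=0$. The spatial convolution of $G_0$ with $F_q$ equals $\chi(\xi-1)q_\out$. Indeed, their difference solves $L(\partial_\xi)v=0$ and consists of outgoing modes on the right and of incoming modes on the left, so it vanishes.

Choose a real $F_0\in C_c^\infty(\{t>1,\ \xi>0\})$ with $k_*|A(F_0)|^2=1$, and put $W=\OO F_0$. Let $T$ be large. The unknown is a function $g$ that vanishes for $t\le T$ and has $\|g\|_{\X_a}\le\varrho\le1$. Let $v$ be as in Lemma \ref{l:drift}, and put
\[
\varphi=\PP(\chi v)=\chi g+\chi Vv+[\PP,\chi]v,\qquad\|\varphi\|_{\X_a}\le C\|g\|_{\X_a}.
\]
Define $w$ and $F$ by
\begin{equation}\label{e:w}
w=\OO(F+\varphi),\qquad F=F_0+\zeta_T\big(F_q+Q(w,w)\big).
\end{equation}
By Lemma \ref{l:out} and \eqref{e:embed}, this is a contraction on the unit ball about $W$ in $\W_1$. Its solution satisfies $\|w-W\|_{\W_1}\le CT^{-1/20}$, and is Lipschitz in $g$ with constant $CT^{-1/20}$. Our ansatz is
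\[
u=q+\chi Z+v,\qquad Z=G*F-q_\infty .
\]
Since $\chi v=G*\varphi$, the decomposition \eqref{e:G2} gives
\[
h:=u-q=\chi w+l,\qquad l=\chi\big[(K_0+R)*(F+\varphi)-q_\infty\big]+(1-\chi^2)v .
\]
For $t\ge2T$ we have $\PP q=N(q)-X'q'$ and $\PP Z=Q(w,w)+X'q_\infty'$. Hence $\PP u-N(u)=g-\M(g)$, where
\begin{align}
\M(g)&=X'(q'-\chi q_\infty')+(\chi V-[\PP,\chi])Z+\mathcal R,\label{e:M}\\
\mathcal R&=N(q+h)-N(q)-Vh-\chi Q(w,w).\nonumber
\end{align}
With $\tilde Q=\int_0^1(1-\theta)f''(q+\theta h)\,d\theta$, we can write
\[
\mathcal R=(\tilde Q-Q)(h,h)+Q(l,l+2\chi w)+(\chi^2-\chi)Q(w,w).
\]
The resonant term has dropped out for $\xi\geq1$. Since $\tilde Q-Q=\rmO(|q|+|h|)$ and $a'<\min(3b,b+b')$, we obtain
\begin{equation}\label{e:R}
|\mathcal R|_{a'}\le C\big(|w|_b+|l|_b\big)\big(|w|_b+|l|_{b'}\big)
\end{equation}
for bounded $|w|_b+|l|_{b'}$. The corresponding Lipschitz estimate holds, as does \eqref{e:R} without time derivatives.

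\emph{Step 2: The fixed point.} Let $F^0$ be $F$ with $w$ replaced by $W$. We claim that
\begin{equation}\label{e:match}
|\OO F^0|_b+\big|(K_0+R)*F^0-q_\infty\big|^+_{b'}\to0\qquad\text{as }t\to\infty .
\end{equation}
The contribution of $F_0$ tends to zero by \eqref{e:short}. The contribution of $\zeta_TQ(W,W)$ through $\OO$ and $R$ tends to zero by \eqref{e:short} and \eqref{e:embed}, and its contribution through $K_0$ tends to $e_0e^{-2\eta\xi}$ by Lemma \ref{l:in}. For $F_q$ we have $\partial_t^kF_q=\rmO(t^{-k})$, so in the limit each kernel may be replaced by its time integral. This integral is $0$ for $\partial_t^2K_1$ and $G_0$ for $K_0+R$, which proves \eqref{e:match}.

The other parts of $Z$, $w$, and $l$ are linear in $F-F^0$, $\varphi$, and $v$, and $\|F-F^0\|_{\W_2}\le CT^{-1/20}$. By \eqref{e:short}, \eqref{e:embed}, and Lemma \ref{l:in},
\[
|Z|^+_b\le\rmo(1)+CT^{-1/20},\qquad|w|_b+|l|_{b'}\le\rmo(1)+CT^{-1/20}+C\varrho,
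\]
where $\rmo(1)$ refers to $t\to\infty$ and is uniform in $g$. The Lipschitz constants in $g$ are $CT^{-1/20}$ and $C$, respectively. Interior estimates for the equations satisfied by $\partial_t^kZ$ give the same bounds for $Z_x$ on $0\le\xi\le1$.

So $\|\zeta_{T'}\M(g)\|_{\X_{a'}}\le\rmo(1)+CT^{-1/20}+C\varrho^2$ as $T'\to\infty$, with Lipschitz constant $\rmo(1)+CT^{-1/20}+C\varrho$. Choose $\varrho$ small, then $T$ large, then $T'\ge2T$ large, and put $t_0=2T'$. For every $g_0$ supported in $t\ge t_0$ with $\|g_0\|_{\X_a}\le\varrho/2$, the equation
\[
g=\zeta_{T'}\M(g)+g_0
\]
has a unique solution in our ball. The corresponding $u$ solves $\PP u-N(u)=g_0$ for $t\ge t_0$. All operators involved are causal, so $u(t_0)$ does not depend on $g_0$.

\emph{Step 3: The basin.} Let $u^*$ be the solution for $g_0=0$. In this case $g\in\X_{a'}$, so $v(t_0)\in X_{a'}$. On bounded time intervals $K_1=\rmO(e^{-(\eta+\eps)x})$, so that $w=\rmO(e^{-b'x})$ and $G*F=\rmO(e^{-2b'x})$. Hence $u^*(t_0)\in X_{a'}$. Let $\mathcal U$ be a small ball about $u^*(t_0)$ in $X_a$. Since $a'>a$, it contains truncations of $u^*(t_0)$, which proves part 2.

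Let $\bar u$ solve $\PP\bar u=N(\bar u)$ with $\bar u(t_0)\in\mathcal U$. Put
\[
\tilde u=u^*+\zeta(t-t_0)(\bar u-u^*),\qquad g_0=\PP\tilde u-N(\tilde u)\quad\text{for }t\geq t_0 .
\]
Then $g_0$ is supported in $t_0+1\le t\le t_0+2$. It is small in $\X_a$ by continuous dependence and parabolic smoothing. By uniqueness for the Cauchy problem, $\tilde u$ is the function $u$ of Step 2. So $\bar u$ is global and equals $u$ for $t\ge t_0+2$.

\emph{Step 4: Convergence.} Define $x_1$ by $e^{2\eta x_1}=k_*|A(F+\varphi)|^2$. By Lemma \ref{l:out}, $|x_1|\le CT^{-1/20}\leq\varrho$. Let $\hat q,\hat q_\infty,\hat F_q,\hat V$ be the translates of $q,q_\infty,F_q,V$ by $x_1$, and set
\[
\hat Z=G*\big(F_0+\zeta_T(\hat F_q+Q(w,w))\big)-\hat q_\infty,\qquad\hat v=u-\hat q-\chi\hat Z,\qquad\hat l=l+q-\hat q .
\]
The proof of \eqref{e:match}, with $w$ in place of $W$, gives $|\hat Z|_b^+\to0$. For $t\ge t_0+2$, the function $(\PP-\hat V)\hat v$ is given by \eqref{e:M} with hats. We have $\|w\|_b\to0$ and $\|\hat l\|_{b'}\le C\varrho$. Also $\|\hat l\|_b\le\|\hat v\|_b+\rmo(1)$, because $\chi w+\hat l=\chi\hat Z+\hat v$. By \eqref{e:R},
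\[
\|(\PP-\hat V)\hat v\|_a\le C\varrho\|\hat v\|_b+\rmo(1).
\]
Lemma \ref{l:drift}, applied to $\zeta(t-t_0-2)\hat v$, gives $\limsup\|\hat v\|_b\le C\varrho\limsup\|\hat v\|_b<\infty$. Since $\varrho$ is small, $\|\hat v\|_b\to0$, and so $\|u-\hat q\|_b\to0$. Shifting the origin of time proves part 1.
\end{proof}

\section{A lower bound on the spreading speed}\label{s:lower}

Throughout this section, $u$ is a bounded solution of \eqref{e:RD} with $u_0=0$ for $x>0$, and we suppose that
\begin{equation}\label{e:slow}
\lim_{t\to\infty}\sup_{x\ge ct}|u(t,x)|=0\qquad\text{for some }c<c_* .
\end{equation}
We first show that such a solution cannot contain the outgoing resonant mode. The reason is that the source $\beta|A|^2$ of the incoming wave has a sign, so its contributions cannot cancel.

\begin{prop}\label{p:silent}
Assume Hypothesis \ref{h:res} and \eqref{e:slow}. In the frame with speed $c_*$, the function $e^{-\lambda t-\nu x}u$ is integrable over $t>0$, $x\in\R$ for all $(\lambda,\nu)$ near $(\lambda_1,\nu_1)$.
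\end{prop}
\begin{proof}
We choose parameters $1\gg\Lambda\gg r\gg\eps\gg\eps'\gg\delta\gg\rho$, each small in terms of the previous ones. In this proof $b=\eta-\eps'$ and $b'=\eta+\eps/2$. The constant $C$ is independent of these parameters, while $C_*$ and the constants in $\lesssim$ may depend on them. We may increase $c$ to $c_*-\rho$, and we work in the frame with speed $c$.

\emph{Step 1: The kernel.} In this frame the roots still split. By symmetry and nondegeneracy, the conditions on incoming roots in Hypothesis \ref{h:res} persist, with $2\eta$ replaced by
\[
\eta_0=2\eta+2\eta\rho/|s_0|+\rmO(\rho^2)>2\eta .
\]
Put $\upsilon_0=\nu_0'(0)>0$. For $\upsilon$ near $\upsilon_0$, let $J(\upsilon)=\max(\nu_0(\lambda)+\eta_0-\lambda\upsilon)$, the maximum being over small real $\lambda$. Then $J(\upsilon_0)=J'(\upsilon_0)=0$, and we extend $J$ to $\R$ with $C^{-1}\le J''\le C$. Set
\[
\Phi(t,x)=1_{x\ge1}\,x^{-1/2}e^{\eta_0x-xJ(t/x)},
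\]
and call $\{|t/x-\upsilon_0|\le\Lambda\}$ the cone. Inside the cone, we evaluate $I_0[m_0](t,-x)$ on a fixed arc by Laplace's method, along the vertical line through the real critical point. Outside the cone, $\Phi\le e^{\eta_0x-2\eps(|t|+x)}$, and we bound $G$ by Lemma \ref{l:packet}. For $t,x>0$, this gives
\begin{equation}\label{e:cone}
G(t,-x)=\Phi(t,x)\big(k_0P_0+\rmO(\Lambda)\big)+R'(t,-x),
\end{equation}
where $k_0>0$ is a fixed constant and $R'$ has type $(\eta+\eps,2\eta-\eps)$. The kernel $R'$ also contains the bounded part of the cone where $x\le\Lambda^{-2}$.

For positive arguments we use \eqref{e:G1} with the present $r$ and $\delta$, and we write $I=I_1[m_1]$. On $\mathcal C_1$ we have $|\lambda-\lambda_1|\le2r$ and $-\eta-Cr\le\Re\nu_1(\lambda)\le-\eta+\eps'/2$. Deforming $\mathcal C_1$ to the right with its endpoints fixed gives
\begin{equation}\label{e:past}
|I(t,x)|\lesssim e^{C\delta|t|-(\eta+\eps)x}\qquad\text{for }t\le0\le x .
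\end{equation}
The same deformation gives this decay in $x$ for bounded $t\geq0$.

\emph{Step 2: The bootstrap.} Let $\tilde u=\chi(x-x_0)u$, extended by zero to $t<0$, and translate $x_0$ to the origin. Then $\tilde u=G*F$, where $F=N(\tilde u)+F_1$ and $F_1$ is supported in $0\le x\le1$. By \eqref{e:slow} and interior estimates, $|\tilde u|+|F_1|\le\eps_0$, where $\eps_0\to0$ as $x_0\to\infty$. No constant below depends on $x_0$ or $\tau$. Put
\[
u^1=(1_{x>0}2\Re I)*F,\qquad u^2=\tilde u-u^1,\qquad Y(\tau)=\sup_{t\le\tau}\big(\|u^1(t)\|_b+\|u^2(t)\|_{b'}\big).
\]
The function $Y$ is continuous, with $Y(0)=0$. Suppose that $Y(\tau)\le1$, and set
\[
S=\eps_0+Y(\tau)^2,\qquad\mathcal I(\tau)=\int_0^\tau\!\!\int_\R\Phi(\tau-t,y)|\tilde u(t,y)|^2\,dy\,dt .
\]
Then $\|F(t)\|_{2b}\lesssim S$ for $t\le\tau$, and \eqref{e:type} gives $\|u^1(\tau)\|_b\lesssim S$. We claim that
\begin{equation}\label{e:u2}
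\|u^2(\tau)\|_{b'}\lesssim S+\mathcal I(\tau).
\end{equation}
By \eqref{e:type} and \eqref{e:cone}, we need only bound $\iint\Phi(\tau-t,y-x)|F(t,y)|$ over the set where $(\tau-t,y-x)$ lies in the cone. Since $\int\Phi(t,y)\,dt\le Ce^{\eta_0y}$ and $\eta_0-2b\le3\eps'$, the part $y\le x/\Lambda$ contributes
\[
\lesssim Sxe^{-2bx+3\eps'x/\Lambda}\lesssim Se^{-b'x}.
\]
If $y\ge x/\Lambda$, then $(\tau-t)/y'$ stays within $C\Lambda$ of $\upsilon_0$ for $y-x\le y'\le y$. Hence $\Phi(\tau-t,y-x)\le Ce^{-(\eta_0-C\Lambda)x}\Phi(\tau-t,y)$. This proves \eqref{e:u2}.

\emph{Step 3: A free wave.} For $t\in\R$ and $x\ge0$, define
\[
U(t,x)=\int_0^\tau\!\!\int_0^\infty I(t-s,x-y)F(s,y)\,dy\,ds ,
\]
where $I$ is now given by its contour integral for all arguments. Thus $U$ is a superposition of the modes $e^{\lambda(t-\tau)+\nu_1(\lambda)x}m_1(\lambda)$, $\lambda\in\mathcal C_1$, with coefficients $\lesssim S$. With $\partial=\partial_t-\lambda_1$, it follows that
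\begin{equation}\label{e:Uk}
|\partial^kU|\lesssim S(2r)^ke^{C\delta|\tau-t|-bx},\qquad\text{uniformly in }k .
\end{equation}
For $t\le\tau$, the difference $2\Re U-u^1$ comes from the regions $y>x$ and $s>t$. By the decay of $F$ and by \eqref{e:past}, it is $\lesssim Se^{C\delta(\tau-t)-b'x}$. So if $(\tau-t,x)$ lies in the cone,
\[
|\tilde u-2\Re U|\lesssim(Y+S)e^{-(b'-C\delta)x}.
\]
Now $b+b'-C\delta>\eta_0$, and $\Phi$ is exponentially smaller outside the cone. Therefore, in the integral of any quadratic form against $\Phi(\tau-t,x)$, we may replace $1_{t\le\tau}\tilde u$ by $2\Re U$, with an error $\lesssim(Y+S)^2\lesssim S$.

\emph{Step 4: Positivity.} Fix $x\ge\Lambda^{-2}$, and work in $L^2(\R,\Phi(\tau-t,x)\,dt)$. Put $\mathcal V(t)=xJ((\tau-t)/x)$ and $n_k=\|\partial^kU\|$. By \eqref{e:Uk}, $n_k\lesssim S(2r)^ke^{C\eps'x}$. The adjoint of $\partial$ is $\partial^*=-\partial+\mathcal V'$, and the standard commutator identity $[\partial,\partial^*]=\mathcal V''$ gives $\|\partial^*g\|^2\le\|\partial g\|^2+Cx^{-1}\|g\|^2$. Since $n_k^2\le n_{k-1}\|\partial^*\partial^kU\|$, we find, whenever $n_k>0$,
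\[
(n_{k+1}/n_k)^2\ge(n_k/n_{k-1})^2-C/x .
\]
Let $j$ be the first index that maximizes $n_j\Lambda^{-j}$. If $j\ge1$, then $n_j/n_{j-1}\ge\Lambda$, so the next $K=\lfloor\Lambda^2x/2C\rfloor$ ratios are at least $\Lambda/2$. Hence $n_j\Lambda^{-j}\lesssim S(4r/\Lambda)^Ke^{C\eps'x}$. In either case,
\begin{equation}\label{e:bern}
n_k\le\Lambda^k(n_0+\mathcal Z)\quad\text{for all }k,\qquad\mathcal Z=C_*Se^{-\eps x}.
\end{equation}

Let $P(\lambda)$ be the eigenprojection of $L(\nu_1(\lambda))$ for the eigenvalue $\lambda$. Then $P(\lambda)m_1(\lambda)=m_1(\lambda)$ and $P(\lambda_1)=P_1+\rmO(\rho)$. Expanding $P$ in a power series about $\lambda_1$ and using \eqref{e:bern}, we obtain $\|U-P_1U\|\le C\Lambda(n_0+\mathcal Z)$. Also, integration by parts and $\mathcal V'=\partial+\partial^*$ give
\[
2\lambda_1\int\Phi\,Q(U,U)\,dt=\int\Phi\,Q(\partial^*U-\partial U,U)\,dt=\rmO\big(\Lambda(n_0+\mathcal Z)^2\big).
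\]
Since $\ell_0^TQ(P_1U,\overline{P_1U})=\beta|P_1U|^2$, we conclude that
\[
\int\Phi\,\ell_0^TQ(2\Re U,2\Re U)\,dt\ge\beta n_0^2-C\mathcal Z^2 .
\]
The range $x\le\Lambda^{-2}$ contributes $\lesssim S^2$ to all our integrals. Integrating in $x$ and using Step 3,
\[
\int_0^\tau\!\!\int\Phi(\tau-t,x)\,\ell_0^TQ(\tilde u,\tilde u)\,dx\,dt\ge\frac\beta4\mathcal I(\tau)-C_*S .
\]

\emph{Step 5: Conclusion.} We have $0=\tilde u(\tau,0)=(G*F)(\tau,0)$. Apply $\ell_0^T$ and use \eqref{e:cone}. This shows that the last integral is at most $C(\Lambda+\eps_0)\mathcal I(\tau)+C_*S$. Hence $\mathcal I(\tau)\lesssim S$, and \eqref{e:u2} gives $Y\lesssim\eps_0+Y^2$. For large $x_0$, continuity shows that $Y\le1$ for all time, so $\mathcal I$ is bounded.

Integrating $\mathcal I$ against $e^{-\sigma\tau}$ gives $\iint e^{-\sigma(t+Cx)+\eta_0x}|\tilde u|^2<\infty$ for every small $\sigma>0$. In the present frame, the modulus of the exponential in the proposition at $(\lambda_1,\nu_1)$ is a multiple of $e^{\eta x-\eta\rho t}$. Since $\eta_0>2\eta$ and $u$ is bounded, the proposition follows from the Cauchy--Schwarz inequality.
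\end{proof}

We return to the frame with speed $c_*$.

\begin{lemma}\label{l:apriori}
Assume Hypothesis \ref{h:res} and \eqref{e:slow}. If $\sigma>0$ and $0\le\theta<\eta_\out(\sigma)$, then $|u|\le Ce^{\sigma t-\theta x}$.
\end{lemma}
\begin{proof}
Since $u$ is bounded, we may assume that $\eta<\theta<\theta'<\min(2\theta,\eta_\out(\sigma))$. Shifting the contour $\mathcal C$ by $\sigma$ gives $|G|\le Ct^{-1/2}e^{\sigma t-\theta'x}$ for $x\ge0$, and \eqref{e:G2} gives $|G|\le Ct^{-1/2}e^{-2\eta x}$ for $x\le0$. In the variable $x-\sigma t/\theta$, the kernel $G$ therefore has type $(\theta',\max(\theta',2\eta))$. Cut off $u$ in this variable as in Step 2 above. By \eqref{e:type}, $Y(\tau)=\sup_{t\le\tau}\|\tilde u(t)\|_\theta$ satisfies $Y\le C(\eps_0+Y^2)$. So $Y$ remains bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}]
Let $\ell(\sigma)$ be a unit left null vector of $\lambda(\sigma)-L(\nu(\sigma))$, and let $\ell_\infty$ be a limit point as $\sigma\to\infty$. Suppose that \eqref{e:slow} holds. Put $\hat u_0=\int e^{-\nu x}u_0\,dx$, and let $\hat u$ and $\hat N$ be the integrals of $u$ and $N(u)$ against $e^{-\lambda t-\nu x}$ over $t>0$, $x\in\R$.

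By Proposition \ref{p:silent}, $(\lambda-L(\nu))\hat u=\hat u_0+\hat N$ near $(\lambda_1,\nu_1)$. So $m_1(\lambda)(\hat u_0+\hat N)$ vanishes on the branch $\nu=\nu_1(\lambda)$. By Lemma \ref{l:apriori}, $\hat N$ is analytic where $\Re\lambda>0$ and $0<-\Re\nu<2\eta_\out(\Re\lambda/2)$. Continuation along the path of Hypothesis \ref{h:vis} gives
\begin{equation}\label{e:zero}
\ell(\sigma)^T(\hat u_0+\hat N)=0\qquad\text{at }(\lambda(\sigma),\nu(\sigma)),\quad\sigma>0 .
\end{equation}

Now let $\sigma\to\infty$. Both $|\nu|$ and $\theta=-\frac12\Re\nu$ are comparable to $\sqrt\sigma$. Put
\[
\bar d=\max_j\max_{\kappa\in\R}\Re\big(d_j(i\kappa-1)^2\big)=\max_j|d_j|^2/\Re d_j .
\]
The asymptotics of the roots give $\eta_\out(\sigma)^2\le(1+\rmo(1))\sigma/\bar d$, so $2\bar d\theta^2\le(\vartheta^2+\rmo(1))\sigma$. Fix $d'>\bar d$ with $\vartheta^2d'<\bar d$. Since $|f(u)|\le C|u|$, Plancherel's theorem, scaling, and Gronwall's inequality give $\|e^{\theta x}u(t)\|_{L^2}\le Ce^{d'\theta^2t}\|e^{\theta x}u_0\|_{L^2}$ for large $\theta$. Hence
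\[
|\hat N|\le C\sigma^{-1}\theta^{-2k-1},\qquad\text{whereas}\qquad\hat u_0=\Gamma(k+1)(-\nu)^{-k-1}(p+\rmo(1)).
\]
Then \eqref{e:zero} forces $\ell_\infty^Tp=0$, a contradiction.
\end{proof}

\section{Transcritical bifurcation with a weakly damped mode}\label{s:onset}

Let $f=f(u;\mu)$ be smooth with $f(0;\mu)=0$, and put $M(\nu,\mu)=D\nu^2+f_u(0;\mu)$. We consider a transcritical bifurcation accompanied by a Hopf mode ($\omega>0=k$) or a Turing mode ($k>0=\omega$). Precisely, we assume the following.
\begin{enumerate}[(a)]
\item For $j=0,\pm1$, $ij\omega$ is an algebraically simple eigenvalue of $M(ijk,0)$, with eigenprojection $P_j=e_j\ell_j^T$. All other eigenvalues of the matrices $M(\nu,0)$, $\nu\in i\R$, have negative real part.
\item For $j=0$ and $j=1$, this eigenvalue continues to $M(ijk+\nu,\mu)$ as $\nu^2+\mu$ and $i\omega+d_1\nu^2+r_1\mu$ respectively, up to $\rmO(|\nu|^3+|\mu\nu|+\mu^2)$. Here $\Re d_1>0$ and $r:=-\Re r_1>0$.
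\item At $\mu=0$ we have $\ell_0^TQ(e_0,e_0)=-1$ and $\ell_0^TQ(e_1,\bar e_1)>0$, and $\gamma_1:=2\ell_1^TQ(e_0,e_1)$ satisfies $\Re\gamma_1\le0$.
\end{enumerate}
The unit coefficients in (b) and (c) are normalizations. The second mode is linearly stable for every small $\mu>0$. The difference from \cite{Avery} is that its damping has order $\mu$ rather than order one.

\begin{theorem}\label{t:onset}
Assume (a) through (c), and suppose that $d:=|d_1|^2/\Re d_1>4(1+r)$. Then for small $\mu>0$, Hypotheses \ref{h:res} through \ref{h:point} hold with
\[
c_*=\big(\theta+\theta^{-1}+\rmo(1)\big)\sqrt\mu,\qquad2\eta=(\theta+\rmo(1))\sqrt\mu,\qquad\theta=\sqrt{\frac{2+4r}{d-2}}<1 .
\]
\end{theorem}

We put $\delta=\sqrt\mu$ and rescale by $u(t,x)=\delta^2U(\delta^2t,\delta x)$. The new nonlinearity $N$ converges to $Q(U,U)$ with all derivatives, locally uniformly, and the new symbol is $L(\nu)=\delta^{-2}M(\delta\nu,\delta^2)+c\nu$. We take $c$ near $\theta+\theta^{-1}$, and set $\Omega=\omega/\delta^2+ck/\delta$, which tends to infinity. Define
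\[
p_0(\nu)=\nu^2+c\nu+1,\qquad p_1(\nu)=i\omega/\delta^2+d_1(\nu-ik/\delta)^2+c\nu+r_1,\qquad p_{-1}(\nu)=\overline{p_1(\bar\nu)} .
\]

\begin{lemma}\label{l:symbol}
Let $\Re\lambda\ge0$ and $|\Re\nu|\le2$. Every root $(\lambda,\nu)$ lies at bounded distance from one of the points $(ij\Omega,ijk/\delta)$, on an analytic branch $\lambda=p_j(\nu)+\rmO(\delta)$. Moreover, as $\delta\to0$,
\begin{equation}\label{e:symbol}
(\lambda-L(\nu))^{-1}=\sum_{j=-1}^1\frac{P_j}{\lambda-p_j(\nu)}+\rmo(1),
\end{equation}
uniformly on sets where the denominators are bounded away from zero.
\end{lemma}
\begin{proof}
The left side is $\delta^2(\tilde\lambda-M(\delta\nu,\delta^2))^{-1}$, where $\tilde\lambda=\delta^2(\lambda-c\nu)$ has $\Re\tilde\lambda\geq-C\delta^2$. If $(\tilde\lambda,\delta\nu)$ lies outside small fixed neighborhoods of the points $(ij\omega,ijk)$, then both sides are $\rmO(\delta^2)$ by (a). Near one of these points, split off the simple eigenvalue, and put $\tilde\nu=\nu-ijk/\delta$. By (b), both the true denominator and $\lambda-p_j(\nu)$ have real part at least $|\tilde\nu|^2/C-C$. For bounded $\tilde\nu$, the two denominators and the two projections differ by $\rmO(\delta)$. Both claims follow.
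\end{proof}

Fix $\theta_0$ with $\theta<\theta_0<\min(2\theta,1)$. We first compute the resonant speed.

\begin{lemma}\label{l:speed}
Hypothesis \ref{h:res} holds for small $\delta$, with $c_*\to\theta+\theta^{-1}$ and $2\eta\to\theta$.
\end{lemma}
\begin{proof}
On the line $\Re\nu=-s$, the real part of each branch has a unique, nondegenerate maximum $\sigma_j(s)$. For $j=0$ it is attained at real $\nu$, by symmetry. The functions $\sigma_0$ and $\sigma_1$ are $C^1$-close to $s^2-cs+1$ and $ds^2-cs-r$. At $c=\theta+\theta^{-1}$, the first polynomial has zeros $\theta$ and $1/\theta$, and the only positive zero of the second is $\theta/2$. The zero near $\theta$ decreases with $c$, and the zero near $\theta/2$ increases. Hence there is $c_*$ for which the corresponding zeros of $\sigma_0$ and $\sigma_1$ have the form $2\eta$ and $\eta$.

Let $\Re\lambda\ge0$. By Lemma \ref{l:symbol}, the line $\Re\nu=-\theta_0$ has no roots if $|\Im\lambda|\le2\Omega/3$, and the line $\Re\nu=0$ has none if $|\Im\lambda|\ge\Omega/3$. Where both conditions hold, there are no roots between the lines either. So the roots split, and the outgoing ones are those to the left of the relevant line. A root on branch $j$ satisfies $0\leq\Re\lambda\le\sigma_j(-\Re\nu)$, which gives i) and ii). Conditions iii) and iv) follow from $s_0=\sigma_0'(2\eta)$, $s_1=\sigma_1'(\eta)$, (b), and (c).
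\end{proof}

We next construct the state in the wake and the front, using a preconditioner as in \cite{Avery}.

\begin{lemma}\label{l:exist}
Hypotheses \ref{h:front} and \ref{h:left} hold for small $\delta$. As $\delta\to0$, $q$ converges uniformly to $q_0e_0$, where $q_0>0$ is a Fisher--KPP front with speed $\theta+\theta^{-1}$.
\end{lemma}
\begin{proof}
In the original variables, the bifurcating equilibrium is $\mu e_0+\rmO(\mu^2)$. Linearizing there adds $2\mu Q(e_0,\cdot)+\rmO(\mu^2)$ to $M$. The expansions in (b) become $\nu^2-\mu$ and $i\omega+d_1\nu^2+(r_1+\gamma_1)\mu$. Together with (a), this gives Hypothesis \ref{h:left}.

In the rescaled variables, let $e_0^\delta\to e_0$ span the kernel of $L(-2\eta)$. We seek $q=q_{\mathrm{ff}}+w$, where $q_{\mathrm{ff}}=(1-\chi)u_-+\chi e_0^\delta e^{-2\eta\xi}$ and $w\in\mathcal H=H^1\cap e^{-\theta_0\xi}H^1$. The traveling wave equation becomes
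\[
w=(2-L(\partial_\xi))^{-1}\big[2w+L(\partial_\xi)q_{\mathrm{ff}}+N(q_{\mathrm{ff}}+w)\big].
\]
The bracket lies in $\mathcal H$, since $\theta_0<2\theta$. It converges as $\delta\to0$, together with its derivative in $w$, because $L(0)u_-=-N(u_-)$ and $L(0)e_0^\delta=(2\eta c_*-4\eta^2D)e_0^\delta$ converge. By \eqref{e:symbol}, the preconditioner converges to $(2-p_0(\partial_\xi))^{-1}P_0$ in operator norm on $\mathcal H$.

The limit equation says that $q=q_0e_0$ and $p_0(\partial_\xi)q_0=q_0^2$. It is solved by the Fisher--KPP front, translated so that $q_0\sim e^{-\theta\xi}$. Its linearization is triangular, and is invertible provided $p_0(\partial_\xi)-2q_0$ is invertible with this weight. That operator has index $0$, since $\theta<\theta_0<1/\theta$. Its kernel is trivial, since solutions bounded on the left are multiples of $q_0'\notin\mathcal H$. The implicit function theorem now gives $q$.
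\end{proof}

\begin{lemma}\label{l:point}
Hypothesis \ref{h:point} holds for small $\delta$.
\end{lemma}
\begin{proof}
Let $v$ be a bounded outgoing solution of $\A v=\lambda v$, with $\Re\lambda\ge0$. We may assume that $\Im\lambda\ge0$. If $\Im\lambda\le\Omega/2$, then $v$ decays at a rate greater than $2\eta$. There are no roots with $-\theta_0\le\Re\nu<-2\eta$, so $v\in e^{-\theta_0\xi}L^2$. In this case put $j=0$ and $\gamma_0=-2$. If $\Im\lambda\ge\Omega/2$, we use that $v\in L^2$ by Hypothesis \ref{h:left}, and put $j=1$.

In the respective space, $v=(\lambda-L(\partial_\xi))^{-1}Vv$, and only the $j$th term in \eqref{e:symbol} survives as $\delta\to0$. Since $V\to2q_0Q(e_0,\cdot)$ uniformly, the function $v_j=\ell_j^Tv$ satisfies
\[
v=v_je_j+\rmo(\|v\|),\qquad v_j-(\lambda-p_j(\partial_\xi))^{-1}\gamma_jq_0v_j=\rmo(\|v\|).
\]
The real part of $p_j$ has a negative upper bound on the relevant line, and $\Re\gamma_jq_0\le0$. So $\lambda-p_j(\partial_\xi)-\gamma_jq_0$ has a uniformly bounded inverse. The operator acting on $v_j$ above then has the uniformly bounded inverse $1+(\lambda-p_j(\partial_\xi)-\gamma_jq_0)^{-1}\gamma_jq_0$. Hence $v=0$.
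\end{proof}

Theorem \ref{t:onset} follows from Lemmas \ref{l:speed}, \ref{l:exist}, and \ref{l:point}. Theorem \ref{t:selection} now describes the invasion.

\begin{corollary}
Under the assumptions of Theorem \ref{t:onset}, for all small $\mu>0$, open classes of steep initial data converge to a front of amplitude $\rmO(\mu)$ that is not marginally stable. Its speed is $(\theta+\theta^{-1}+\rmo(1))\sqrt\mu$, which is strictly larger than the Fisher--KPP speed $2\sqrt\mu$.
\end{corollary}

\section{An open set of counterexamples}\label{s:open}

\begin{prop}\label{p:open}
Hypotheses \ref{h:res} through \ref{h:point} persist under small changes of $D$ and $C^2$-small changes of $f$ that preserve $f(0)=0$.
\end{prop}
\begin{proof}
Splitting is an open condition, because the asymptotics for large $\lambda$ are uniform. By nondegeneracy, the two extremal decay rates remain attained at a single point and at a single conjugate pair. The single point has $\lambda=0$ by symmetry. The derivatives of the two rates in $c$ are $-2\eta/|s_0|$ and $\eta/s_1$. So the resonance can be restored by adjusting $c$, and Hypothesis \ref{h:res} persists.

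We seek the front in the form $\chi(e_0e^{-2\eta\xi}+v)+w$, with $v\in E'(0)$ and $w\in X^2_{a_*}$. The linearization is the isomorphism \eqref{e:iso} at $\lambda=0$, so the implicit function theorem applies. As $\xi\to-\infty$, the solution stays near a hyperbolic equilibrium of the traveling wave equation, and hence converges to it. Hypothesis \ref{h:left} is clearly open. Finally, Hypothesis \ref{h:point} holds uniformly for large $|\lambda|$. For bounded $\lambda$ it is equivalent to invertibility of \eqref{e:iso}, which depends continuously on $\lambda$ and on the system.
\end{proof}

\begin{lemma}\label{l:example}
The system \eqref{e:example} satisfies Hypotheses \ref{h:res} through \ref{h:vis}, with $c_*=5/2$ and $\eta=1/4$. Hypothesis \ref{h:vis} also holds for all nearby systems.
\end{lemma}
\begin{proof}
At $c=5/2$ the branches are $\lambda=\nu^2+\frac52\nu+1$ and $\lambda=26\nu^2+\frac52\nu-1\pm20i$. Let $\Re\lambda\ge0$. The first branch has an incoming root with $\Re\nu\ge-\frac12$ and an outgoing root with $\Re\nu\le-2$. The other two have incoming roots with $\Re\nu>0$ and outgoing roots with $\Re\nu\le-\frac14$. An incoming and an outgoing root can therefore meet only if $25\nu^2=2\mp20i$ and $|\Re\nu|\le\frac12$. But that equation gives $|\Re\nu|>0.66$, so the roots split. The rest of Hypothesis \ref{h:res} holds with $(\lambda_1,\nu_1)=(20i,-\frac14)$, $s_0=-\frac32$, $s_1=\frac{21}2$, and $\beta=1$.

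The front is $(q_0,0)$, where $q_0$ is the Fisher--KPP front with speed $5/2$, and Hypothesis \ref{h:left} is immediate. The operator $\A$ is diagonal. The $z$-component of a bounded solution of the eigenvalue problem vanishes. The first component of a bounded outgoing solution lies in $e^{-s\xi}L^2$ for some $s\in(\frac12,2)$. In that space the numerical range has real part at most $s^2-\frac52s+1<0$. This proves Hypothesis \ref{h:point}.

Along $\lambda=\sigma+20i$, the root $\nu(\sigma)$ is real and simple, and
\[
-\nu(\sigma)=\eta_\out(\sigma)=\tfrac1{52}\Big(\tfrac52+\sqrt{\tfrac{25}4+104(1+\sigma)}\Big)\le\sqrt2\,\eta_\out(\sigma/2).
\]
This is Hypothesis \ref{h:vis}. For nearby systems it persists on bounded intervals of $\sigma$, with $\vartheta=3/4$. The root belongs to a non-repeated irreducible factor of $d_{c_*}$, whose roots are simple except at finitely many $\lambda$. We continue the path so as to avoid these. For large $\sigma$, the outgoing roots divided by $\sqrt\sigma$ stay near $-26^{-1/2}$ or $-1$, and $\eta_\out(\sigma/2)/\sqrt\sigma$ stays near $52^{-1/2}$. By continuity our root remains in the first cluster, so the inequality persists for all $\sigma$.
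\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Modify \eqref{e:example} so that $f(u)=-u$ outside a large ball. Consider all pairs $(D,f)$ with $f(0)=0$ that are close to this system, with $f$ measured in the uniform $C^2$ norm. For these systems $f(u)+u$ is bounded, so all bounded data give bounded global solutions. By Proposition \ref{p:open} and Lemma \ref{l:example}, Hypotheses \ref{h:res} through \ref{h:vis} hold. We saw in Section \ref{s:linear} that $c_*$ exceeds the linear spreading speed. Properties 1 and 2 follow from Theorem \ref{t:selection}, property 3 from Theorem \ref{t:lower}, and the last statement from Theorem \ref{t:onset}.
\end{proof}

\end{document}
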